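\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=27mm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\cD}{\mathcal D}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}
\newcommand{\cV}{\mathcal V}
\newcommand{\bw}{\mathbf w}
\newcommand{\bv}{\mathbf v}
\newcommand{\bW}{\mathbf W}
\newcommand{\be}{\mathbf e}
\newcommand{\ep}{\epsilon}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\supp}{supp}

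\title{Support of pinned diffusion processes\\ and fibres of the Lyons-It\^o map}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
\noindent
We prove Inahama's support theorem for pinned diffusion processes without any non-degeneracy assumption, for fractional as well as Brownian noise. We then ask whether its surjectivity condition on the controls can be deleted. Under H\"ormander's condition it can, and the support is the whole fibre of the end point map, except for a set of end points which locally has positive Hausdorff codimension. For analytic coefficients and Brownian noise the support is almost surely the whole fibre, with no further hypothesis. Examples show that exceptional end points exist, and that they can have positive probability if only Malliavin's non-degeneracy is assumed.
\end{abstract}

\section{Introduction}

Let $V_0,\dots,V_d$ be $C_b^\infty$ vector fields on $\R^e$ and let $w$ be a $d$-dimensional Brownian motion. We study the Stratonovich equation
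\begin{equation}\label{sde}
dX_t=\sum_{i=1}^d V_i(X_t)\circ dw^i_t+V_0(X_t)\,dt,\qquad X_0=a,\quad 0\le t\le1 .
\end{equation}
Replacing $w$ by an element $h$ of the Cameron-Martin space $\cH$ gives the skeleton equation, whose solution is written $\Psi(h)$. By the theorem of Stroock and Varadhan \cite{sv}, the law of $X$ is supported exactly on the closure of $\Psi(\cH)$. Ledoux, Qian and Zhang \cite{lqz} derived this from the fact that Brownian rough path has full support; for H\"older topologies and Gaussian noises see \cite{fv,bgn}.

Now let $\Pi$ be the orthogonal projection onto a subspace $\cV\subset\R^e$, and condition on $\Pi X_1=b$. Call $h$ \emph{regular} if the derivative of $h\mapsto\Pi\Psi(h)_1$ maps onto $\cV$. Assume that $\Pi X_1$ is non-degenerate in Malliavin's sense, i.e.\ the inverse determinant of its Malliavin matrix has all moments. Then its density is positive at $b$ if and only if a regular control reaches $b$ (see \cite{bal,aks}, and \cite{ip} for Gaussian rough paths). For such $b$, Inahama \cite[Theorem 5.1]{in} proved that the support of the conditioned Brownian rough path is the closure of
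\begin{equation}\label{regset}
\{\cL(h)\colon h\in\cH \text{ is regular},\ \Pi\Psi(h)_1=b\},
\end{equation}
where $\cL$ is the rough path lift. His proof rests on quasi-sure analysis, which he also applies to fractional bridges in \cite{in2}.

The introduction of \cite{in} raises the question whether the support is described by \emph{all} controls that reach $b$. It is not decided there whether deleting the word ``regular'' in \eqref{regset} changes the closure. A Sard-type argument is not available: Lerario, Rizzi and Tiberio \cite{lrt} have found a bracket-generating system whose end point map has no regular value at all (see also \cite{wz}).

In this paper we remove the non-degeneracy assumption from Inahama's theorem and answer this question. Our results are the following.
\begin{enumerate}
\item[(I)] For arbitrary $V_i$ and every $b$ there is a canonical, possibly infinite, pinned measure $\nu_b$ on rough path space. Its support is the closure of the lifts of the smooth regular controls reaching $b$ (Theorem \ref{thmA}). The noise may be a fractional Brownian motion with Hurst index in $(1/4,1)$. In the setting of \cite{in}, $\nu_b$ is a multiple of the measure considered there.
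\item[(II)] Let $\Pi=\Id$ and assume H\"ormander's condition, in which brackets with the drift are allowed. Outside a null set of $b$, locally of Hausdorff dimension less than $e$, the support is the set of \emph{all} geometric rough paths that steer $a$ to $b$. In particular ``regular'' can be deleted. If $V_0=0$, this holds for every $b$ and every $\Pi$ (Theorem \ref{thmB}).
\item[(III)] If the $V_i$ are real analytic, or more generally of finite type, then the law of Brownian rough path given $X_1=b$ has this whole fibre as its support for almost every value $b$ of $X_1$ (Theorem \ref{thmC}). Here $X_1$ need not have a density.
\item[(IV)] Under H\"ormander's condition exceptional points do occur (Example \ref{ex1}). Under the hypotheses of \cite{in} they form a meagre set, but this set can have positive probability (Example \ref{ex3}).
\end{enumerate}
We also show that under the strong H\"ormander condition every bridge has full support in H\"older path space, whatever the drift (Corollary \ref{corfull}).

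For (I) we condition along a finite dimensional subspace. This is the stratification method of \cite{dls}, related to Bismut's splitting of Wiener space \cite{bis}. The main new step is behind (II) and (III). We change an arbitrary rough path on $[1-\tau,1]$ so that it becomes regular and its end point is moved by a diffeomorphism close to the identity. The point is that this diffeomorphism \emph{does not depend on the path}. The exceptional set is then covered by countably many sets, each of which has many disjoint, nearly isometric copies and is therefore small. Small corrections of signatures were used for other purposes in \cite{bgn}, and rough path versions of Chow's theorem are proved in \cite{gs}.

Section \ref{s2} collects facts from rough path theory. Section \ref{s3} constructs the pinned measures. Section \ref{s4}, which is deterministic, is the core of the paper. In Section \ref{s5} we state and prove the main theorems, give the examples, and say what remains open.

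\medskip
\noindent{\bf Notation:}
\begin{itemize}
\item $\cD$ is the space of paths $k\colon[0,1]\to\R^d$ with $k_0=0$ and $\dot k\in C_c^\infty((0,1),\R^d)$.
\item We fix $0<\alpha<1$ and put $N=\lfloor1/\alpha\rfloor$. The space $\Omega=G\Omega^{\rm H}_\alpha(\R^d)$ of geometric rough paths is the closure of the lifts of Lipschitz paths in the $\alpha$-H\"older rough path metric. If $\alpha<1/2$, then $\cL(\cH)\subset\Omega$.
\item $\mathcal C^{0,\alpha}$ is the closure of the smooth paths in the $\alpha$-H\"older norm. Subscripts $a,b$ prescribe the two ends.
\item $\Sigma_1=\{V_1,\dots,V_d\}$, $\Sigma_{q+1}=\Sigma_q\cup\{[V_i,Z]\colon 0\le i\le d,\ Z\in\Sigma_q\}$ and $\Sigma=\bigcup_q\Sigma_q$. We write $\Sigma_q(x)$ for the set of values at $x$, and $\cO_q$ for the open set where $\Sigma_q(x)$ spans $\R^e$. \emph{H\"ormander's condition} holds at $x$ if $x\in\bigcup_q\cO_q$.
\end{itemize}

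\section{Preliminaries from rough path theory}\label{s2}

The facts recalled in this section can be found in \cite{fv}. For an interval $I\subset[0,1]$ put
\[
\rho(\bw,\bv)=\max_{i\le N}\sup_{s<t}\frac{|\bw^i_{s,t}-\bv^i_{s,t}|}{(t-s)^{i\alpha}},\qquad
\|\bw\|_I=\max_{i\le N}\sup_{s<t\text{ in }I}\frac{|\bw^i_{s,t}|^{1/i}}{(t-s)^{\alpha}} .
\]

\noindent{\bf (a)} The space $(\Omega,\rho)$ is Polish and $\cL(\cD)$ is dense in it. A weakly geometric rough path lies in $\Omega$ if and only if $\|\bw\|_I\to0$ uniformly as $|I|\to0$ \cite[Section 8.6]{fv}. Hence we stay in $\Omega$ when we replace the increments of $\bw$ on $I$ by those of a Lipschitz path. Suppose that $I$ is $[0,\tau]$ or $[1-\tau,1]$, that $\bw$ and $\bv$ have the same increments outside $I$, and that $\|\bw\|_I+\|\bv\|_I\le1$. Then Chen's identity gives
\begin{equation}\label{surg}
\rho(\bw,\bv)\le C(1+\|\bw\|_{[0,1]})^N(\|\bw\|_I+\|\bv\|_I).
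\end{equation}

\noindent{\bf (b)} The Young translation $T_k\bw$ is jointly continuous in $\bw\in\Omega$ and the Lipschitz path $k$. We have $T_kT_l=T_{k+l}$ and $T_k\cL(h)=\cL(h+k)$ \cite[Section 9.4]{fv}.

\medskip
\noindent{\bf (c)} Let $x=\Phi(\bw)\in\mathcal C^{0,\alpha}$ solve \eqref{sde} as a rough differential equation driven by $\bw$, and let $J_t$ be the Jacobian of its flow. Then $x$, $J$ and $J^{-1}$ depend continuously on $\bw$, and $\Psi=\Phi\circ\cL$. Put
\[
F\colon\Omega\to\cV,\qquad F(\bw)=\Pi\Phi(\bw)_1 .
\]
By \cite[Chapter 11]{fv}, $k\mapsto F(T_k\bw)$ is of class $C^1$, and its derivative at $0$ is
\begin{equation}\label{der}
DF(\bw)k=\sum_{i=1}^d\int_0^1\Pi J_1J_t^{-1}V_i(x_t)\,\dot k^i_t\,dt .
\end{equation}
We call $\bw$ \emph{regular} if $DF(\bw)$ maps $\cD$ onto $\cV$, that is, if the vectors $\Pi J_1J_t^{-1}V_i(x_t)$, $t\in[0,1]$, $1\le i\le d$, span $\cV$. The set $\cR$ of regular rough paths is open, and $F|_\cR$ is an open map. We write $\cR_b=\cR\cap F^{-1}(b)$.

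\medskip
\noindent{\bf (d)} Fix an integer $M\ge N$. Let $G$ be the free nilpotent group of step $M$ with generators $\be_0,\dots,\be_d$, realized in the truncated tensor algebra. Its Carnot-Carath\'eodory norm $|\cdot|$ is symmetric and subadditive. For a word $\iota=(i_1,\dots,i_n)$, let $g^\iota$ be the corresponding coefficient of $g$, and let $V_\iota=V_{i_1}\cdots V_{i_n}$ as a differential operator.

Let $S_{s,t}(\bw)\in G$ be the signature of $\bw$ over $[s,t]$, with time added as the $0$th coordinate. If $\iota$ has $n$ zeros and $m$ other letters, then Young pairing, Lyons' extension theorem and scaling give
\begin{equation}\label{sig}
|S_{s,t}(\bw)^\iota|\le C\|\bw\|_{[s,t]}^m(t-s)^{n+m\alpha}.
\end{equation}
For a Lie element $\ell$, the operator $V_\ell=\sum\ell^\iota V_\iota$ is a vector field. Let $\Theta(g)$ be the time-one flow of $V_{\log g}$. It tends to the identity in $C^1$, uniformly on $\R^e$, as $|g|\to0$. For $f$ with bounded derivatives of all positive orders, Taylor's formula gives
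\[
f(\Theta(g)y)=\sum_{|\iota|\le M}g^\iota V_\iota f(y)+O(|g|^{M+1}).
\]
Applying this twice we obtain, uniformly in $y$ and for bounded $g,g'$,
\begin{equation}\label{hom}
\Theta(gg')y=\Theta(g')\Theta(g)y+O((|g|+|g'|)^{M+1}).
\end{equation}
Combining it with the Euler estimate \cite[Corollary 10.15]{fv} we obtain
\begin{equation}\label{euler}
|x_t-\Theta(S_{s,t}(\bw))x_s|\le C(t-s)^{M\alpha}\qquad\text{if }\|\bw\|_{[s,t]}\le1 .
\end{equation}

\noindent{\bf (e)} Our noise is an $\Omega$-valued random variable $\bW$, with law $\PP$, satisfying the following.
\begin{enumerate}
\item[(G1)] $\supp\PP=\Omega$.
\item[(G2)] For each finite dimensional subspace $K\subset\cD$ we can write $\bW=T_\xi\bW'$, where $\xi$ is a non-degenerate Gaussian vector in $K$ independent of the random rough path $\bW'$.
\end{enumerate}
Both hold for Brownian rough path if $1/3<\alpha<1/2$, and for fractional Brownian rough path with Hurst index $H$ if $1/4<\alpha<H<1$. Indeed, $\cD$ is contained in the Cameron-Martin space, so (G1) is the support theorem of \cite[Section 15.8]{fv}. For (G2), take the orthogonal projection $\xi$ of the Gaussian path $w$ onto $K$ and let $\bW'$ be the lift of $w-\xi$. Almost surely the lift commutes with all translations by $K$, by the same reference.

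In these examples $\PP(\cR)=1$ whenever the Malliavin matrix of $F(\bW)$ is almost surely invertible. This is so under H\"ormander's condition at $a$ (see \cite{bh,cf} for fractional noise).

\section{Construction of pinned measures}\label{s3}

In this section we construct $\nu_b$ for every $b$ and compare it with the measure of \cite{in}.

\begin{proposition}\label{constr}
There is a unique family $(\nu_b)_{b\in\cV}$ of Borel measures on $\Omega$, vanishing outside $\cR$, with the following property.
\begin{enumerate}
\item[$(*)$] Each point of $\cR$ has an open neighborhood $U$ such that, for every bounded continuous $\varphi$ vanishing outside $U$, the function $b\mapsto\int\varphi\,d\nu_b$ is a continuous Lebesgue density of $F_*(\varphi\PP)$.
\end{enumerate}
The measure $\nu_b$ is $\sigma$-finite and concentrated on $\cR_b$, and
\begin{equation}\label{disint}
\PP(A\cap\cR)=\int_\cV\nu_b(A)\,db\qquad\text{for all Borel sets }A .
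\end{equation}
Every open set that meets $\cR_b$ has positive $\nu_b$-measure and contains an element of $\cL(\cD)\cap\cR_b$.
\end{proposition}

\begin{proof}
Fix $\mathbf z\in\cR$. Choose a subspace $K\subset\cD$ which $DF(\mathbf z)$ maps bijectively onto $\cV$, and identify $K$ with $\cV$ through this map. Put $f_\bv(k)=F(T_k\bv)$ for $k\in K$. By continuity there are $r>0$ and an arbitrarily small open set $U\ni\mathbf z$ such that
\[
\|Df_\bw(k)-\Id\|\le1/2\qquad(\bw\in U,\ |k|\le r).
\]
The first levels of $\bw$ and $T_k\bw$ differ by $k$. So we may shrink $U$ until $\bw,T_k\bw\in U$ implies $|k|\le r$.

For any $\bv\in\Omega$, the open set $U_\bv=\{k\in K\colon T_k\bv\in U\}$ then has diameter at most $r$. Moreover $\|Df_\bv-\Id\|\le1/2$ on each segment with both ends in $U_\bv$. Hence $f_\bv$ maps $U_\bv$ diffeomorphically onto an open set. By the implicit function theorem with a parameter,
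\[
\Gamma=\{(\bv,b)\colon b\in f_\bv(U_\bv)\}
\]
is open, and the inverse $k(\bv,b)$ is continuous on $\Gamma$.

Take $\xi,\bW'$ from (G2), let $\gamma>0$ be the density of $\xi$, and define
\begin{equation}\label{local}
\int\varphi\,d\nu_b^U=\E\Bigl[\mathbf 1_\Gamma(\bW',b)\,
\frac{\varphi(T_k\bW')\,\gamma(k)}{|\det Df_{\bW'}(k)|}\Big|_{k=k(\bW',b)}\Bigr].
\end{equation}
This is a finite measure concentrated on $U\cap F^{-1}(b)$. Fubini's theorem and the change of variables $b=f_{\bW'}(k)$ show that \eqref{local} is a density of $F_*(\mathbf 1_U\varphi\PP)$ for every bounded Borel $\varphi$.

Let $\varphi$ be bounded, continuous and zero outside $U$. For each $\bv$ and $\delta>0$, the set $\{k\colon|\varphi(T_k\bv)|\ge\delta\}$ is a compact subset of $U_\bv$. The random variable in \eqref{local} is therefore continuous in $b$ on the whole of $\cV$. It is bounded by $2^{\dim\cV}\|\gamma\|_\infty\|\varphi\|_\infty$, so \eqref{local} is continuous in $b$.

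Continuous densities are unique. Thus two families with the property in $(*)$ on $U$ and on $U'$ agree on $U\cap U'$ for every $b$. This proves uniqueness. It also lets us glue the $\nu_b^U$ along a countable cover of $\cR$, which gives existence and \eqref{disint}.

Finally let $\mathbf z\in\cR_b$. The set $\Gamma_b=\{\bv\colon(\bv,b)\in\Gamma\}$ is open, contains $\mathbf z$, and is invariant under $T_k$ for $k\in K$. So the event $\{\bW'\in\Gamma_b\}$ equals $\{\bW\in\Gamma_b\}$, which has positive probability by (G1). Hence $\nu_b(U)>0$. Also $\Gamma_b$ contains some $\cL(h)$ with $h\in\cD$, and then $\cL(h+k)\in U\cap\cR_b$ for some $k\in K$.
\end{proof}

If $\PP(\cR)=1$, then \eqref{disint} says that $b\mapsto\nu_b(\Omega)$ is a density of $F(\bW)$, and that the normalized $\nu_b$ form a regular conditional distribution of $\bW$ given $F(\bW)$. Property $(*)$ singles out a version at every $b$.

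Next let $\bW$ be Brownian and let $Y=F(\bW)$ be non-degenerate in Malliavin's sense. We recall from \cite[Sections 2, 3 and 5]{in} that the Watanabe distribution $\delta_b(Y)$ is a finite measure on Wiener space, and that it has a lift $\hat\nu_b$ to the Besov rough path spaces. We take Besov parameters $(\alpha',4m)$ with $\alpha<\alpha'-1/(4m)$, so that Besov-bounded sets are relatively compact in $\Omega$. If $\varphi$ is Besov-continuous and $\varphi(\bW)\in\mathbf D_\infty$, then
\begin{equation}\label{wat}
\int\varphi\,d\hat\nu_b=\E[\varphi(\bW)\delta_b(Y)],
\end{equation}
and this is a bounded continuous density of $F_*(\varphi\PP)$. The measure studied in \cite{in} is $\hat\nu_b$ divided by its mass.

\begin{proposition}\label{ident}
In this situation $\hat\nu_b=\nu_b$ for every $b$.
\end{proposition}

\begin{proof}
Apply \eqref{wat} to $1+\|\bw^1\|^{4m}_{\alpha',4m\text{-B}}+\|\bw^2\|^{2m}_{2\alpha',2m\text{-B}}$. It shows that $(\hat\nu_b)$ is bounded and tight on $\Omega$. Apply it next to smooth compactly supported functions of finitely many $\bw_{0,t}$. These determine measures on $\Omega$. Hence $b\mapsto\hat\nu_b$ is weakly continuous, and $\int\psi(b)\hat\nu_b\,db=\psi(F)\PP$ for bounded Borel $\psi$. So $(*)$ holds.

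It remains to see that $\hat\nu_b(\Omega\setminus\cR)=0$. Let
\[
m(\bw)=\det\sum_{i=1}^d\int_0^1(\Pi J_1J_t^{-1}V_i(x_t))^{\otimes2}dt .
\]
This function is continuous and vanishes exactly outside $\cR$, and $m(\bW)$ is the Malliavin determinant of $Y$. By non-degeneracy, $\delta/(\delta+m(\bW))\to0$ in $\mathbf D_\infty$ as $\delta\downarrow0$. Since $\delta/(\delta+m)=1$ outside $\cR$, the claim follows from \eqref{wat}.
\end{proof}

\section{Regular rough paths with a given end point}\label{s4}

We call $\bw\in\Omega$ \emph{defective} if it is not in the closure of $\cR_{F(\bw)}$. In this section we show that the end points of defective paths are rare, and we give two conditions that exclude defects.

\subsection{Switching controls}

A Lipschitz path is \emph{switching} on an interval $I$ if, for some $c>0$, its derivative takes each of the values $0,c\be_1,\dots,c\be_d$ on a set of positive measure in every subinterval of $I$. One can partition $[0,1]$ into $d+1$ Borel sets, each meeting every interval in positive measure. So there is a $1$-Lipschitz path $\kappa$ that is switching on $[0,1]$, and we fix one. It plays the role of the universal nonsingular controls of Sontag \cite{son}.

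\begin{lemma}\label{switch}
Suppose that the increments of $\bw$ on $I$ are those of a path $h$ which is switching on $I$. Then the span $W$ of $\{J_t^{-1}V_i(x_t)\colon t\in I,\ 1\le i\le d\}$ contains $J_t^{-1}Z(x_t)$ for all $Z\in\Sigma$ and $t\in I$. In particular, $\bw$ is regular if $1\in I$ and $\Pi\Sigma(x_1)$ spans $\cV$, or if $0\in I$ and $\Sigma(a)$ spans $\R^e$.
\end{lemma}

\begin{proof}
Suppose that $J_t^{-1}Z(x_t)\in W$ on $I$. Differentiating, we get
\[
J_t^{-1}\Bigl([V_0,Z]+\sum_{i=1}^d\dot h^i_t[V_i,Z]\Bigr)(x_t)\in W\qquad\text{for almost all }t\in I .
\]
Each of the values $0,c\be_1,\dots,c\be_d$ of $\dot h$ occurs at a dense set of such $t$. By continuity, $J_t^{-1}[V_i,Z](x_t)\in W$ for all $t\in I$ and $0\le i\le d$. The lemma follows by induction.
\end{proof}

Let $\mathfrak g_0$ be the Lie ideal generated by $\be_1,\dots,\be_d$. Then $G_0=\exp\mathfrak g_0$ is the subgroup of $G$ on which the coefficient of $\be_0$ vanishes.

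\begin{lemma}\label{chart}
There are a non-empty bounded open set $B_1\subset G_0$, a constant $L$, and $L$-Lipschitz paths $k^g$, depending continuously on $g\in B_1$ in Lipschitz norm, such that $k^g$ is switching on $[1/2,1]$ and
\[
S_{0,1}(\cL(k^g))=\exp(\be_0)\,g .
\]
They depend only on $d$ and $M$.
\end{lemma}

\begin{proof}
The signature solves the skeleton equation for the linear vector fields $g\mapsto g\be_i$, started at $1$, and it ends in $\exp(\be_0)G_0$. For this system $\Sigma(1)$ spans $\mathfrak g_0$. The proof of Lemma \ref{switch} applies to it with $h=\kappa$ and $I=[0,1/2]$. Therefore the map $l\mapsto S_{0,1}(\cL(\kappa+l))$, on those $l\in\cD$ with $\dot l$ supported in $(0,1/2)$, has rank $\dim G_0$ at $0$. Apply the inverse function theorem on a suitable finite dimensional subspace.
\end{proof}

\subsection{End points of defective paths}

Fix $q\ge1$ and $M=\lceil(2q+3)/\alpha\rceil$. Fix also $g_*\in B_1$ and a compact neighborhood $B_0\subset B_1$ of $g_*$ in $G_0$. For $\ep,\tau\in(0,1]$, let $\Delta_{\ep,\tau}$ be the automorphism of $G$ and of its Lie algebra given by
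\[
\be_0\mapsto\tau\be_0,\qquad \be_i\mapsto\ep\tau^\alpha\be_i\quad(1\le i\le d).
\]
Note that $\Delta_{\ep,\tau\lambda}=\Delta_{\ep,\tau}\Delta_{1,\lambda}$ and $|\Delta_{\ep,\tau}g|\le\tau^\alpha|g|$.

\begin{proposition}\label{key}
Let $\bw\in\Omega$ and $x=\Phi(\bw)$, and suppose that $\Pi\Sigma_q(x_1)$ spans $\cV$. For every neighborhood $U$ of $\bw$ there are rational $\ep,\tau_0\in(0,1)$ such that
\begin{equation}\label{ball}
\{y\in\cV\colon|y-\Pi\Theta(\Delta_{\ep,\tau}g)x_1|\le\tau^{q+1}\}\subset F(U\cap\cR)
\qquad(\tau\le\tau_0,\ g\in B_0).
\end{equation}
\end{proposition}

\begin{proof}
Write $I=[1-\tau,1]$ and $\Delta=\Delta_{\ep,\tau}$. For $g\in B_1$, let $\bw^g$ be $\bw$ with its increments on $I$ replaced by those of
\[
t\mapsto\ep\tau^\alpha k^g_{(t-1+\tau)/\tau}.
\]
Then $\|\bw^g\|_I\le L\ep$ and $S_{1-\tau,1}(\bw^g)=\Delta(\exp(\be_0)g)$. Recall that $\|\bw\|_I\to0$. By \eqref{surg} we can fix a rational $\ep\le1/(2L)$ such that $\bw^g\in U$ for all $g\in B_1$ and all small $\tau$. The estimates below are for $\tau\to0$ with this $\ep$, and they are uniform in $g$ and $v$.

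Define $u_\tau\in G_0$ by
\[
S_{1-\tau,1}(\bw)=\Delta(\exp(\be_0)u_\tau).
\]
By \eqref{sig}, a coefficient of $\exp(\be_0)u_\tau$ whose word has $m\ge1$ non-zero letters is $O(\|\bw\|_I^m)$. The other coefficients are those of $\exp(\be_0)$. Hence $u_\tau\to1$.

By assumption there is a linear map $v\mapsto\ell_v$ from $\cV$ to the elements of $\mathfrak g_0$ of degree at most $q$ such that $\Pi V_{\ell_v}(x_1)=v$. Let $g\in B_0$ and $|v|\le2\tau^{q+1}$. Then $\Delta^{-1}\ell_v=O(\tau)$, so
\[
g(v):=u_\tau\,g\exp(\Delta^{-1}\ell_v)
\]
lies in $B_1$ for small $\tau$. By construction,
\[
S_{1-\tau,1}(\bw^{g(v)})=S_{1-\tau,1}(\bw)\cdot\Delta g\cdot\exp\ell_v ,
\]
and each factor has norm $O(\tau^\alpha)$. The solutions driven by $\bw$ and $\bw^{g(v)}$ agree at time $1-\tau$. So \eqref{hom} and \eqref{euler} give
\[
\Phi(\bw^{g(v)})_1=\Theta(\exp\ell_v)\,c+O(\tau^{M\alpha}),\qquad c:=\Theta(\Delta g)x_1=x_1+O(\tau^\alpha).
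\]
It follows that
\[
F(\bw^{g(v)})=\Pi c+v+O(\tau^\alpha|v|+|v|^2+\tau^{M\alpha})=\Pi c+v+o(\tau^{q+1}).
\]
The left hand side is continuous in $v$. By Brouwer's fixed point theorem, for small $\tau$ it takes every value within distance $\tau^{q+1}$ of $\Pi c$.

Finally, $\bw^{g(v)}$ is switching on $[1-\tau/2,1]$. Its end point is close to $x_1$, so $\Pi\Sigma_q$ still spans $\cV$ there. It is therefore regular by Lemma \ref{switch}.
\end{proof}

Let $\mathcal E_q\subset\R^e$ be the set of points $\Phi(\bw)_1$, with $\bw$ defective, at which $\Pi\Sigma_q$ spans $\cV$.

\begin{proposition}\label{thin}
\begin{enumerate}
\item[{\rm(1)}] $\mathcal E_q$ is covered by countably many compact sets $E$, each of which satisfies, for some $\ep,\tau_0\in(0,1)$,
\begin{equation}\label{sep}
|\Theta(\Delta_{\ep,\tau}g)y-y'|\ge\tau^{q+1}\qquad(y,y'\in E,\ \tau\le\tau_0,\ g\in B_0).
\end{equation}
\item[{\rm(2)}] There is $\eta=\eta(d,q,\alpha)>0$ such that every such $E$ has upper box dimension at most $e-\eta$.
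\end{enumerate}
\end{proposition}

\begin{proof}
(1) Let $U$ run through a countable base of $\Omega$, and $\ep,\tau_0$ through the rationals in $(0,1)$. Consider the set of all $x_1\in\R^e$ that satisfy \eqref{ball} and $\Pi x_1\notin F(U\cap\cR)$. A defective $\bw$ has a basic neighborhood $U$ with $F(\bw)\notin F(U\cap\cR)$. So these sets cover $\mathcal E_q$ by Proposition \ref{key}. Each of them satisfies \eqref{sep}, because $\Pi y'$ lies outside the ball that \eqref{ball} attaches to $y$. Now take closures and intersect with closed balls.

(2) Choose $\lambda\in(0,1)$, depending only on $d,q,\alpha$, so small that
\[
u^{-1}g_*u'\in B_0\quad\text{whenever }u,u'\in G_0\text{ and }|u|,|u'|\le|g_*|\sum_{j\ge1}\lambda^{j\alpha}.
\]
For large $n$ put $\delta=\lambda^{(2q+3)n}$, and let $E^\delta$ be the open $\delta$-neighborhood of $E$. For $\omega\in\{0,1\}^n$ put
\[
g_\omega=(\Delta_{\ep,\lambda^{n+1}}g_*)^{\omega_1}\cdots(\Delta_{\ep,\lambda^{2n}}g_*)^{\omega_n}.
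\]
Then $|g_\omega|\le C\lambda^{n\alpha}$. We claim that the $2^n$ sets $\Theta(g_\omega)^{-1}(E^\delta)$ are disjoint.

Let $\omega$ and $\omega'$ first differ at $j$, with $\omega_j=0$ and $\omega'_j=1$. Their common factors cancel, and by the choice of $\lambda$,
\[
g_\omega^{-1}g_{\omega'}=\Delta_{\ep,\tau}g\quad\text{with }g\in B_0\text{ and }\tau=\lambda^{n+j}\in[\lambda^{2n},\tau_0].
\]
Suppose that $\Theta(g_\omega)z$ and $\Theta(g_{\omega'})z$ are within $\delta$ of $y\in E$ and $y'\in E$ respectively. Then \eqref{hom} gives
\[
|\Theta(\Delta_{\ep,\tau}g)y-y'|\le C\delta+C\lambda^{nM\alpha}\le2C\delta .
\]
For large $n$ this is smaller than $\lambda^{(2q+2)n}\le\tau^{q+1}$, which contradicts \eqref{sep}. The claim follows.

For large $n$ these disjoint sets lie in a fixed ball, and each has volume at least $\frac12{\rm vol}(E^\delta)$. Hence
\[
{\rm vol}(E^\delta)\le C2^{-n}=C\delta^\eta,\qquad \eta=\frac{\log2}{(2q+3)\log(1/\lambda)} .
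\]
Since $\delta$ runs through a geometric sequence, this proves (2).
\end{proof}

\subsection{Two criteria}

The first criterion is a rough path form of a standard device, the insertion of a loop that retraces itself (cf.\ \cite[Chapter 1]{rif}).

\begin{lemma}\label{loop}
Let $V_0=0$. Then $\bw$ is not defective in either of the following cases.
\begin{enumerate}
\item[{\rm(i)}] The rough paths that are regular for $\Pi=\Id$ are dense in $\Omega$.
\item[{\rm(ii)}] $\Pi\Sigma(\Phi(\bw)_1)$ spans $\cV$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $\tau\le1/4$, let $\bw^\tau$ rest on $[0,2\tau]$ and then run through $\bw$ at constant speed. We have $\rho(\bw^\tau,\bv^\tau)\le2\rho(\bw,\bv)$, and $\bw^\tau\to\bw$ as $\tau\to0$ if $\bw\in\cL(\cD)$. Hence $\bw^\tau\to\bw$ for all $\bw$.

In case (i) there are $k\in\cD$, regular for $\Pi=\Id$, with $\cL(k)$ arbitrarily close to the zero rough path. Fix $\tau$. Replace the rest period by $k$, rescaled to $[0,\tau]$, followed by its time reversal. Since $V_0=0$, the end point is unchanged. The new path is regular, because the vectors $J_t^{-1}V_i(x_t)$ with $t\le\tau$ already span $\R^e$. By \eqref{surg} it is as close to $\bw^\tau$ as we wish.

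In case (ii), put the rest period at the end instead. Fill it with the reversal of $\ep\kappa$ followed by $\ep\kappa$, for small $\ep$, and use Lemma \ref{switch}.
\end{proof}

\begin{lemma}\label{section}
Assume H\"ormander's condition at $a$. Let $U\subset\Omega$ be open, let $B\subset\cV$ be a closed ball of positive radius centered at $b$, and let $\mathbf s\colon B\to U$ be continuous with $F\circ\mathbf s=\Id$. Then $U$ meets $\cR_b$.
\end{lemma}

\begin{proof}
Let $\mathbf s_\tau(y)$ be $\mathbf s(y)$ with its increments on $[0,\tau]$ replaced by those of $\kappa$. It is continuous in $y$, and regular by Lemma \ref{switch}. By Dini's theorem $\sup_y\|\mathbf s(y)\|_{[0,\tau]}\to0$, so $\mathbf s_\tau\to\mathbf s$ uniformly by \eqref{surg}. For small $\tau$, therefore, $\mathbf s_\tau(B)\subset U$ and $F\circ\mathbf s_\tau$ is uniformly close to the identity. By Brouwer's theorem it takes the value $b$.
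\end{proof}

\section{Support theorems on geometric rough path space}\label{s5}

We keep the assumptions (G1) and (G2), and $\nu_b$ is the measure of Proposition \ref{constr}. The first theorem assumes nothing about $V_0,\dots,V_d\in C_b^\infty$.

\begin{theorem}\label{thmA}
For every $b\in\cV$,
\[
\supp\nu_b=\overline{\cR_b}=\overline{\{\cL(h)\colon h\in\cD\text{ is regular},\ \Pi\Psi(h)_1=b\}} .
\]
If $\alpha<1/2$, one may replace $\cD$ by $\cH$. If $\bW$ is Brownian and $\Pi X_1$ is non-degenerate in Malliavin's sense, then $\nu_b$ is the lift of $\delta_b(\Pi X_1)$.
\end{theorem}

\begin{proof}
This is contained in Propositions \ref{constr} and \ref{ident}. For $\alpha<1/2$, note that the set \eqref{regset} lies between $\cL(\cD)\cap\cR_b$ and $\cR_b$.
\end{proof}

Each Besov space used in \cite{in} receives a continuous embedding of $\Omega$ when $\alpha$ is close enough to $1/2$. So Theorem \ref{thmA} contains \cite[Theorem 5.1]{in}.

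We now consider the exceptional set
\[
\cN=\{b\in\cV\colon\supp\nu_b\ne F^{-1}(b)\}.
\]
By Theorem \ref{thmA}, it is the image under $F$ of the defective paths. For $b\notin\cN$ we have
\begin{equation}\label{guess}
\supp\nu_b=\overline{\{\cL(h)\colon h\in\cD,\ \Pi\Psi(h)_1=b\}}=\{\bw\in\Omega\colon\Pi\Phi(\bw)_1=b\}.
\end{equation}

\begin{theorem}\label{thmB}
\begin{enumerate}
\item[{\rm(1)}] Let $\Pi=\Id$. For each $q$, the set $\cN\cap\cO_q$ has Hausdorff dimension at most $e-\eta$, where $\eta=\eta(d,q,\alpha)>0$. In particular, \eqref{guess} holds for Lebesgue almost every $b$ at which H\"ormander's condition is satisfied.
\item[{\rm(2)}] For any $\Pi$, if $\PP(\cR)=1$, then $\cN$ is meagre.
\item[{\rm(3)}] Let $V_0=0$ and let $\Pi$ be arbitrary. Suppose that $\bW$ is almost surely regular for the full end point map $\Phi(\cdot)_1$, or that $\Pi\Sigma(x)$ spans $\cV$ for all $x$. Then $\cN$ is empty.
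\end{enumerate}
\end{theorem}

\begin{proof}
(1) We have $\cN\cap\cO_q=\mathcal E_q$, so Proposition \ref{thin} applies.

(2) By (G1), $\cR$ is dense. If $b\in\cN$, some $U$ in a countable base of $\Omega$ satisfies $b\in F(U)\setminus O_U$, where $O_U=F(U\cap\cR)$. The set $O_U$ is open and $F(U)\subset\overline{O_U}$. So $b$ lies in the nowhere dense set $\partial O_U$.

(3) This follows from (G1) and Lemma \ref{loop}.
\end{proof}

We say that the coefficients are of \emph{finite type} if, near each point, all elements of $\Sigma$ are combinations with smooth coefficients of finitely many of them. This holds if the $V_i$ are real analytic, and also if H\"ormander's condition holds everywhere. Under this assumption $\R^e$ is partitioned into connected immersed submanifolds, called leaves, whose tangent space at $x$ is the span of $\Sigma(x)$. The flow of $V_0$ preserves this family of tangent spaces. For these facts see \cite[Chapter 5]{as}. The reduction to a leaf used below is known in the study of UFG diffusions \cite{ccdo}.

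\begin{theorem}\label{thmC}
Let $\bW$ be Brownian rough path, $1/3<\alpha<1/2$, and let the coefficients be of finite type. For almost every $b$ with respect to the law of $X_1$, the conditional law of $\bW$ given $X_1=b$ has support
\[
\overline{\{\cL(h)\colon h\in\cH,\ \Psi(h)_1=b\}}=\{\bw\in\Omega\colon\Phi(\bw)_1=b\}.
\]
\end{theorem}

\begin{proof}
Let $\phi_t$ be the flow of $V_0$, and let $\cM$ be the leaf through $\phi_1(a)$. For $x=\Phi(\bw)$, the path $z_t=\phi_{1-t}(x_t)$ runs from $\phi_1(a)$ to $x_1$. It solves the rough equation with the time-dependent fields $(\phi_{1-t})_*V_i$, $1\le i\le d$, which are tangent to all leaves. Near any time $t_0$ we can solve this equation, forwards and backwards, in a chart of the leaf through $z_{t_0}$. By uniqueness this local solution is $z$. Hence $z$ is a solution on the manifold $\cM$. Applying Lyons' continuity theorem in finitely many charts along $z$, we see that $\bw\mapsto\Phi(\bw)_1$ is continuous into $\cM$ with its manifold topology. If $\cM$ is a point, the theorem reduces to (G1), so assume $\dim\cM\ge1$.

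Almost surely, the span of the vectors $J_t^{-1}V_i(X_t)$, $i\ge1$, contains $J_t^{-1}Z(X_t)$ for all $t$ and all $Z\in\Sigma$. This is the classical Brownian counterpart of Lemma \ref{switch}. Indeed,
\[
d\bigl(J_t^{-1}Z(X_t)\bigr)=J_t^{-1}[V_0,Z](X_t)\,dt+\sum_{i=1}^dJ_t^{-1}[V_i,Z](X_t)\circ dw^i_t .
\]
Covariations and Stratonovich integrals are almost sure limits of Riemann sums along a subsequence. So a subspace containing the path $J^{-1}Z(X)$ contains its covariation with each $w^i$. It then contains the integrands with $i\ge1$, then their Stratonovich integrals, and finally the integrand with $i=0$.

Cover $\cM$ by countably many open subsets $P$, on each of which some orthogonal projection $\Pi$ is a diffeomorphism onto an open subset of its range $\cV$. Fix $P$ and define $F,\cR,\nu$ with this $\Pi$. The set $\Omega_P=\{\bw\colon\Phi(\bw)_1\in P\}$ is open, and $\PP(\Omega_P\setminus\cR)=0$ by the previous paragraph. By \eqref{disint}, the law of $X_1$ on $P$ is absolutely continuous with respect to the volume of $P$. Moreover, for almost every $b\in P$ the conditional law is the normalized restriction of $\nu_{\Pi b}$ to $\Omega_P$.

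By Proposition \ref{constr}, this restriction has support $\overline{\Omega_P\cap\cR_{\Pi b}}$, and lifts of smooth controls reaching $b$ are dense in that set. It is the whole of $\{\Phi(\cdot)_1=b\}$ unless $b\in\bigcup_q\mathcal E_q$. So it suffices to show that $E\cap P$ has zero volume in $P$ for each $E$ in Proposition \ref{thin}~(1).

Otherwise $E\cap P$ contains a compact subset $E'$ of $P$ with positive volume. Since $g_*\in G_0$, the maps $\Theta(\Delta_{\ep,\tau}g_*)$ preserve $\cM$. They tend to the identity in $C^1$ near $E'$ as $\tau\to0$. The images of $E'$ thus lie in shrinking neighborhoods of $E'$, and their volumes tend to that of $E'$. So they meet $E'$ for small $\tau$, contrary to \eqref{sep}.
\end{proof}

Since $\Phi$ is continuous, the support of an image measure is the closure of the image of the support. This gives the statement for the pinned process itself.

\begin{corollary}\label{corpath}
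For every $b$, the support of $(\Pi\Phi)_*\nu_b$ in $\mathcal C^{0,\alpha}$ is the closure of
\[
\{\Pi\Psi(h)\colon h\in\cD\text{ is regular},\ \Pi\Psi(h)_1=b\}.
\]
For $b\notin\cN$ the word ``regular'' can be deleted. In the setting of Theorem \ref{thmC}, the law of $X$ given $X_1=b$ almost surely has support $\overline{\{\Psi(h)\colon h\in\cH,\ \Psi(h)_1=b\}}$.
\end{corollary}

The next corollary combines Lemma \ref{section} with the well-known fact that oscillating controls generate Lie brackets (see \cite{liu}).

\begin{corollary}\label{corfull}
Let $\Pi=\Id$ and $\alpha<1/2$. Suppose that the Lie algebra generated by $V_1,\dots,V_d$ spans $\R^e$ at every point. Then, for every drift $V_0$ and all $a,b$, the support of $\Phi_*\nu_b$ is the whole of $\mathcal C^{0,\alpha}_{a,b}$.
\end{corollary}

\begin{proof}
We must approximate each smooth path $\gamma$ from $a$ to $b$ by trajectories of regular controls in $\cD$ that end at $b$. We may assume $1/3<\alpha<1/2$. Put $\mathcal F_0=(V_1,\dots,V_d)$, and obtain $\mathcal F_{j+1}$ by adding to $\mathcal F_j$ the brackets of its pairs. Let $\mathcal S_j$ be the closure of $\Phi(\cR_b)$ for the system with diffusion fields $\mathcal F_j$ and drift $V_0$. By Proposition \ref{constr}, trajectories of regular controls in $\cD$ ending at $b$ are dense in $\mathcal S_j$.

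For large $j$, the fields $\mathcal F_j$ span $\R^e$ along $\gamma$. Then $\gamma$ is the trajectory of a regular Lipschitz control, so $\gamma\in\mathcal S_j$. It remains to show that $\mathcal S_{j+1}\subset\mathcal S_j$.

A control for $\mathcal F_{j+1}$ is a pair $(h,A)$, where $h$ is a control for $\mathcal F_j$ and $A$ takes values in the antisymmetric matrices. Its trajectory is the solution for $\mathcal F_j$ driven by
\[
\bw_{s,t}=\bigl(\cL(h)^1_{s,t},\ \cL(h)^2_{s,t}+A_t-A_s\bigr)
\]
(see \cite[Section 12.2]{fv}). As $2\alpha<1$, this is a geometric rough path, and it depends continuously on the Lipschitz pair $(h,A)$. If $(h,A)$ is regular and reaches $b$, the inverse function theorem provides a map $\mathbf s$ as in Lemma \ref{section} in every neighborhood of $\bw$. Hence $\bw\in\overline{\cR_b}$, and the trajectory lies in $\mathcal S_j$.
\end{proof}

We turn to the examples. In all three, the noise is Brownian, $\Pi=\Id$ and $a=0$. The first two follow the pattern of the examples of Ben Arous and L\'eandre \cite{bal}.

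\begin{example}\label{ex1}
\emph{Under H\"ormander's condition, ``regular'' cannot be deleted for every $b$.} Let
\[
dx=dw,\qquad dy=f(x)\,dt,\qquad f(x)=(1-\cos x)(1+2\cos x).
\]
H\"ormander's condition holds everywhere, as $f$ is analytic and not constant. By \eqref{der}, a control $h$ is regular if and only if $f'(h)\not\equiv0$, that is, $h\not\equiv0$.

We have $f>0$ for $0<|x|<2\pi/3$, and $f(\pi)<0$. Take a loop $h$ that spends most of its time at $\pi$. Then $\int_0^1f(ch_t)dt$ changes sign as $c$ runs through $(0,1]$. So a regular control reaches $b=0$, and the density is positive there. However, every regular control reaching $0$ has $\|h\|_\infty\ge2\pi/3$. The constant path $\Psi(0)$ therefore ends at $b$ but is outside the support of the bridge, even in the uniform topology.
\end{example}

\begin{example}\label{ex2}
\emph{In Theorem \ref{thmB}~(3) one cannot allow a drift, even under the hypothesis of Corollary \ref{corfull}.} Let
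\[
dx=dw^1,\qquad dy=\sin^2x\,dt+\sin^7x\circ dw^2 .
\]
Let $h\in\cD$ with $\|\cL(h)\|_{[0,1]}\le1$, and put $m=\|h^1\|_\infty$. Then $|h^1|\ge m/2$ on an interval of length $(m/2)^{1/\alpha}$, so $\int\sin^2h^1\,dt\ge cm^{2+1/\alpha}$. The basic estimate for rough integrals gives
\[
\Bigl|\int\sin^7h^1\,dh^2\Bigr|\le C\|\sin^7\|_{C^2([-m,m])}\le C'm^5 .
\]
Since $2+1/\alpha<5$, a control with small $\cL(h)$ can reach $b=0$ only if $h^1\equiv0$, and then it is not regular. So the zero rough path is defective, although $\nu_0\neq0$ by Corollary \ref{corfull}.
\end{example}

The last example shows that H\"ormander's condition in Theorem \ref{thmB}~(1), and the finite type condition in Theorem \ref{thmC}, cannot be replaced by Malliavin's non-degeneracy. Using infinitely many small stages goes back to Kupka \cite{kup}, and was implemented for end point maps in \cite{lrt}. The tree-like image is in the spirit of Bates \cite{bat}.

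\begin{example}\label{ex3}
\emph{There are $C_b^\infty$ coefficients on $\R^5$ such that $X_1$ is non-degenerate in Malliavin's sense and, for $b$ in a set of positive probability, some $\Psi(h)$ with $h\in\cH$ and $\Psi(h)_1=b$ is outside the support of the bridge in the uniform topology.}

\medskip\noindent
{\it Step 1: a Cantor set.} Let $r_n=2^{-n}+3^{-n}$ and $\Lambda=\{\sum_{n\ge1}\pm r_n\}$. Since $r_n-\sum_{m>n}r_m=3^{-n}/2$, the set $\Lambda$ has Lebesgue measure $2$, and each partial sum with $n\ge0$ terms is at distance at least $3^{-n-1}/2$ from $\Lambda$. Put $v_{2n-1}=(r_n,0)$, $v_{2n}=(0,r_n)$ and $\mathsf K=\Lambda\times\Lambda=\{\sum_j\pm v_j\}$. Looking at the coordinate that $v_j$ does not move, we find
\begin{equation}\label{tree}
{\rm dist}\Bigl(\sum_{i<j}\pm v_i+cv_j,\ \mathsf K\Bigr)\ge3^{-j-1}\qquad(j\ge1,\ c\in\R).
\end{equation}
By mollifying indicator functions, choose $\sigma_j\colon\R^2\to[0,1]$ with $\sigma_j=0$ on $\mathsf K$, with $\sigma_j=1$ where ${\rm dist}(\cdot,\mathsf K)\ge3^{-j-1}$, and with $|\nabla^k\sigma_j|\le C_k3^{jk}$. Then $\sigma=\sum_{j\ge1}\exp(-j^{9/8})\sigma_j$ is in $C_b^\infty$, satisfies $0\le\sigma\le1$, and vanishes exactly on $\mathsf K$.

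\medskip\noindent
{\it Step 2: the equation.} Put $c_j=\exp(-j^{1/4})$ and $\ep_j=\exp(-j^{1/2})$. Choose smooth functions on $\R$ as follows.
\begin{itemize}
\item $\chi_m\ge0$ has integral $1$ and is supported in $(\frac12-\frac1{m+2},\frac12-\frac1{m+3})$. All $\chi_m$ are rescalings of one function.
\item $A_j$ has values in $[0,1]$, equals $1$ on $(-\infty,\ep_j]$ and $0$ on $[\ep_{j-1},\infty)$. All $A_j$ are rescalings of one function.
\item $\psi$ has values in $[-1,1]$, and $\psi(u)={\rm sgn}\,u$ for $|u|\ge1$.
\item $\zeta$ has values in $[0,1]$, $\zeta(\pm2)=0$, and $\zeta(u)=1$ unless $1<|u|<3$.
\item $\beta$ has values in $[0,1]$, equals $0$ on $(-\infty,1/2]$ and $1$ on $[3/4,\infty)$.
\end{itemize}
For $X=(\theta,x,z,y)\in\R^3\times\R^2$ consider
\begin{align*}
d\theta&=dt+\beta(\theta)\circ dw^1,\\
dx&=\Bigl(\sum_{j\ge1}c_j\chi_{3j}(\theta)+\beta(\theta)\Bigr)\circ dw^2,\\
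dz&=\sum_{j\ge1}\ep_j\chi_{3j+2}(\theta)\zeta(x/c_j^2)\,dt+\beta(\theta)\circ dw^3,\\
dy&=\sum_{j\ge1}\chi_{3j+1}(\theta)A_j(z)\psi(x/c_j^2)v_j\,dt+\beta(\theta)\{\sigma(y)+\beta(\theta-2)\}\circ d(w^4,w^5).
\end{align*}
Up to powers of $j$, the $k$th derivatives of the $j$th terms in the three series are bounded by $c_j$, $\ep_jc_j^{-2k}$ and $2^{-j/2}\ep_j^{-k}c_j^{-2k}$. These bounds are summable, so the coefficients are in $C_b^\infty$.

For controlled as well as stochastic solutions, $\theta_t=t$ up to time $1/2$, and $\theta_t\ge1/2$ afterwards. Put
\[
x^{(j)}=\sum_{i\le j}c_i\int\chi_{3i}\,dw^2,\qquad u_j=x^{(j)}/c_j^2,\qquad z^{(j)}=\sum_{i\le j}\ep_i\zeta(u_i).
\]
Then $y_{1/2}=\sum_jA_j(z^{(j-1)})\psi(u_j)v_j$. Let $n\le\infty$ be the first $j\ge1$ with $z^{(j)}\ge\ep_j$. For $j<n$ we have $1<|u_j|<3$ and $z^{(j-1)}<\ep_j$, so the $j$th term of $y_{1/2}$ is $\pm v_j$. For $j>n$ we have $z^{(j-1)}\ge\ep_{j-1}$, so the $j$th term vanishes. By \eqref{tree},
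\begin{equation}\label{dich}
y_{1/2}\in\mathsf K\ \text{ if }n=\infty,\qquad \sigma(y_{1/2})\ge\exp(-n^{9/8})\ \text{ if }n<\infty .
\end{equation}

\medskip\noindent
{\it Step 3: non-degeneracy.} The increments $x^{(i)}-x^{(i-1)}$ are independent Gaussians with standard deviation at least $c_i$. Hence
\[
\PP(n>j)\le\PP(|x^{(i)}|<3c_i^2\text{ for }i\le j)\le\prod_{i\le j}3c_i\le3^j\exp(-\tfrac45j^{5/4}).
\]
By \eqref{dich}, $\sigma(y_{1/2})$ has all negative moments. Let $T=1\wedge\inf\{t\colon\theta_t=2\}$. On $[1/2,T]$,
\[
\sigma(y_t)=\sigma(y_{1/2})\exp\int_{1/2}^t\beta(\theta_s)\nabla\sigma(y_s)\circ d(w^4_s,w^5_s).
\]
The exponent is an It\^o process with bounded coefficients. So $\underline\sigma=\inf_{[1/2,T]}\sigma(y_t)$ has all negative moments too.

Next put $Q=\int_0^T\beta(\theta_t)^2dt$, and let $\delta$ be small. On $\{Q\le\delta\}$ the It\^o correction in $\theta$ is at most $C\sqrt\delta\le1/20$ up to time $T$. If the martingale part were also bounded by $1/20$, we would have $|\theta_t-t|\le1/10$ on $[0,T]$. This would give $T=1$ and $Q\ge0.15$, which is impossible. The exponential martingale inequality thus yields $\PP(Q\le\delta)\le2\exp(-1/(800\delta))$.

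On $[1/2,T]$ we have $\sum_{i\ge1}V_i^{\otimes2}\ge\beta(\theta)^2\sigma(y)^2\,\Id$. So the least eigenvalue of the Malliavin matrix of $X_1$ is at least $\underline\sigma^2Q/\sup_t\|J_tJ_1^{-1}\|^2$, and it has all negative moments.

\medskip\noindent
{\it Step 4: the exceptional points.} Let $b\in(3/4,2)\times\R^2\times\mathsf K$. A control can move $\theta$ to $3$, where the diffusion matrix is invertible, adjust $(x,z,y)$ there, and bring $\theta$ to its target. This control is regular, so the density of $X_1$ is positive at $b$. The set of these $b$ therefore has positive probability.

Write the $y$-component of $b$ as $\sum_js_jv_j$ with $s_j=\pm1$. On $[0,1/2]$, choose $\dot h^2$ to be a multiple of $\chi_{3j}$ on the support of $\chi_{3j}$, and zero elsewhere, so that $u_j=2s_j$ for all $j$. Its squared $L^2$-norm is at most $C\sum_jc_j^2<\infty$. Then $n=\infty$ and $y_{1/2}=\sum_js_jv_j$. Let the control rest until time $7/8$, and then steer $(\theta,x,z)$ linearly to their targets. We obtain $h\in\cH$ with $\Psi(h)_1=b$ and $\max_t\theta_t<2$.

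Now take \emph{any} control that reaches $b$ with $\max_t\theta_t<2$. After time $1/2$ we have $dy=\beta(\theta)\sigma(y)\,d(h^4,h^5)$, for which the points of $\mathsf K$ are equilibria. So $y_t$ is a constant point of $\mathsf K$ on $[1/2,1]$, and $n=\infty$ by \eqref{dich}. Consequently $A_j'(z^{(j-1)})=\psi'(u_j)=0$ for all $j$. The linearized equation then shows that the derivative of $y_{1/2}$ with respect to the control is zero. Since $\sigma=0$ on $\mathsf K$, the same holds for $y_1$, and the control is not regular.

Thus $\{\max_t\theta_t<2\}$ is a uniformly open set which contains $\Psi(h)$ but no regular trajectory ending at $b$. By Corollary \ref{corpath} it has measure zero under the bridge.
\end{example}

\begin{remark}
Two questions are not settled here. First, we do not know the best value of $\eta$ in Theorem \ref{thmB}~(1). Second, suppose that $\Pi$ is a proper projection, $V_0\ne0$, and H\"ormander's condition holds everywhere. Then $\cN$ is meagre. By Proposition \ref{thin}, every rough path of $F^{-1}(b)$ outside $\supp\nu_b$ ends in one fixed null subset of $\R^e$, which does not depend on $b$. We do not know whether $\cN$ is then a null subset of $\cV$.
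\end{remark}

\end{document}
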